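# Exact null asymptotics and Gumbel calibration of Kulldorff's spatial scan statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulldorff (1997) proposed to detect a spatial cluster of disease by maximizing a likelihood ratio over circular windows of all sizes. The resulting statistic, implemented in the software SaTScan, has become a standard tool in epidemiology. Its null distribution is found by simulation, and small p-values are read off a fitted Gumbel law, a practice that has rested on numerical evidence. We determine this distribution asymptotically for windows centred at $n$ random locations in $\mathbb R^d$, $d\ge2$, in the Bernoulli and Poisson models with expected counts of constant order. (a) We prove that the statistic, centred by $\log n+\frac12\log\log n+\log\log\log n+\log\frac{d-1}{2\sqrt\pi}$, converges to the standard Gumbel law with all its moments. We also obtain its tail with vanishing relative error, down to polynomially small probabilities. The answer does not depend on the model, the prevalence, the populations or the spatial density. (b) We deduce that the fitted Gumbel p-values are asymptotically valid, and that the cluster reported under the null contains $(\log n)^U$ locations, with $U$ asymptotically uniform on $[1,d]$. The proofs combine Stein's method for Poisson approximation, comparison with an oracle statistic, and packing bounds for nearest neighbour balls.

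## 1. Introduction

Suppose that $Y_1,\dots,Y_n$ cases of a disease are recorded at locations $X_1,\dots,X_n\in\mathbb R^d$ with populations $w_1,\dots,w_n$. A basic question is whether the cases cluster, which leads to the testing problem

$$\mathrm H_0:\text{ the risk is the same everywhere}\quad\text{versus}\quad \mathrm H_1:\text{ the risk is higher inside some ball.}\tag{1.1}$$

Tests that move a window over the map go back to Naus [16]. The version in common use is due to Kulldorff and Nagarwalla [11, 13]. It adjusts for an uneven population and needs no prior choice of the cluster's size. Because the windows overlap heavily, its null distribution is simulated. Abrams, Kleinman and Kulldorff [1] observed that a Gumbel law fits the simulated values well, and SaTScan [12] uses this fit to report p-values beyond the resolution of the simulation. Our aim is to prove the limit theorem behind this observation. We first define the statistic.

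Write $W=\sum_iw_i$ and $N=\sum_iY_i$, and let $m_i=Nw_i/W$ be the expected count at $X_i$. The test conditions on $N$, and there are two null models.

- *Bernoulli model.* The $w_i$ are integers, and the cases form a uniformly chosen subset of size $N$ of the $W$ individuals. We put $p=N/W$.
- *Poisson model.* The $N$ cases fall independently, each at $X_i$ with probability $w_i/W$. We put $p=0$.

In these two models define, respectively,

$$I(x)=x\log x+\frac{1-px}{p}\log\frac{1-px}{1-p},\qquad I(x)=x\log x-x+1 .$$

For $Z\subset[n]$ let $Y_Z=\sum_{i\in Z}Y_i$ and $m_Z=\sum_{i\in Z}m_i$. The log likelihood ratio for a raised risk in $Z$ is

$$\Lambda(Z)=\Big[m_ZI\big(Y_Z/m_Z\big)+m_{Z^c}I\big(Y_{Z^c}/m_{Z^c}\big)\Big]\mathbf 1(Y_Z>m_Z).\tag{1.2}$$

The *window* $Z_{i,k}$ consists of the indices of the $k$ locations nearest to $X_i$, including $i$. Kulldorff's statistic, with the usual cap of half the population, is

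$$T_n=\max\{\Lambda(Z_{i,k}):\ i,k\in[n],\ m_{Z_{i,k}}\le N/2\}.$$

A maximizing window is called the *most likely cluster*.

### 1.1. Problem setup and main contributions

We take the locations to be i.i.d. with a density $f$ on $\mathbb R^d$, where $d\ge2$ is fixed. The populations and $N$ may depend on $n$ and on the locations. We write $\mathbb P$ for the null law given the locations, the populations and $N$. This is the law that SaTScan simulates. Our question is the following. *Does $T_n$ have a Gumbel limit under $\mathbb P$, and if so, with which normalization, and which windows produce it?*

*Null distribution.* Theorem 2.1 shows that $T_n-\tau_n$ is asymptotically standard Gumbel, where

$$\tau_n=\log n+\tfrac12\log\log n+\log\log\log n+\log\frac{d-1}{2\sqrt\pi}.\tag{1.3}$$

It also gives $\mathbb P(T_n>t)$ up to a factor $1+o(1)$, for $t$ up to any fixed multiple of $\log n$. No window is excluded for being too small.

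*Gumbel p-values.* Corollary 3.1 shows that the calibration of [1] is consistent, however slowly the number of simulations grows.

*Size of false clusters.* Theorem 3.1 shows that the maximum comes from windows with between $\log n$ and $(\log n)^d$ locations, and that all dyadic scales in this range contribute equally. The number of these scales accounts for the triple logarithm and the factor $d-1$ in (1.3).

### 1.2. Comparison with earlier work

For $T_n$ itself we know of no earlier limit theorem. The Gumbel approximation was studied by simulation in [1], and in [2] conditionally on the size of the most likely cluster. Tail approximations for related scans appear in [15, 17, 21]. Chan [4] derived tail asymptotics in the Bernoulli model for the average of the likelihood ratios, with radii bounded away from zero. Walther [23] proved optimal detection for a scan over rectangles with size-dependent critical values.

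The closest limit theorems concern lattice data. Gumbel limits for Gaussian noise are known for intervals [20] and for cubes and rectangles [8, 19]. Kabluchko and Wang [9] treated standardized sums of non-Gaussian variables on the line, where the answer depends on the law of the noise. König, Munk and Werner [10] treated likelihood ratios in exponential families in every dimension. Their statistic carries a scale penalty, and their windows must contain many more than $(\log n)^{12}$ points. In the plane this excludes all the windows that determine the law of $T_n$.

Our analysis of a single centre uses the mixture method of Robbins [18] and Lai and Siegmund [14], and recovers the crossing rate of the Darling–Erdős theorem [5]. Approximating windows scale by scale is also standard, see [23]. The new work lies in finding the exact size at which different centres stop acting independently, and in bounding the larger windows sharply enough under weak conditions on $f$.

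### 1.3. Organization

Section 2 states the limit theorem and Section 3 its applications. Appendix A derives these from two intermediate theorems, which are proved in Appendix B. Appendix C proves the technical lemmas and lists the published results that we use.

## 2. Null distribution of $T_n$

We make two assumptions.

**Assumption 1.** The density $f$ is bounded and continuous Lebesgue almost everywhere, and $\int\log(1+\|x\|)f(x)\,dx<\infty$.

**Assumption 2.** There is a constant $A>1$ such that $A^{-1}\le m_i\le A$ for all $i$ and $n$, and $p\le1-A^{-1}$.

Assumption 1 allows $f$ to vanish, to jump and to have unbounded support. Assumption 2 covers case–control studies, where $w_i=1$ and cases and controls are comparable in number. It also covers regional data with large populations and a small prevalence, provided the expected counts are of constant order. It does not cover $N/n\to0$ or $N/n\to\infty$.

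Define

$$\lambda_n(t)=\frac{d-1}{2\sqrt\pi}\,n\,(\log\log n)\,\sqrt t\,e^{-t}=\sqrt{\frac t{\log n}}\;e^{-(t-\tau_n)}.\tag{2.1}$$

**Theorem 2.1.** *Under Assumptions 1 and 2, the following limits hold in probability.*

*(i) For every fixed $B>1$,*

$$\sup_{\frac12\log n\le t\le B\log n}\left|\frac{\mathbb P(T_n>t)}{1-e^{-\lambda_n(t)}}-1\right|\to0 .$$

*(ii) Let $G$ have distribution function $\exp(-e^{-x})$. Then*

$$\sup_{x\in\mathbb R}\big|\mathbb P(T_n-\tau_n\le x)-\exp(-e^{-x})\big|\to0,$$

*and $\mathbb E(T_n-\tau_n)^r\to\mathbb EG^r$ for every positive integer $r$.*

**Remark 2.1.** By (2.1), the limiting Gumbel tail has vanishing relative error when $t/\log n\to1$. At $t=\beta\log n$ with $\beta>1$, the true tail exceeds it by a factor tending to $\sqrt\beta$.

**Remark 2.2.** We claim no rate of convergence. We expect windows with about $\log n$ or $(\log n)^d$ locations to change $\lambda_n$ by a relative amount of order $1/\log\log n$. Thus $\tau_n$ is not meant to replace simulation at moderate $n$. The calibration in Section 3.1 does not use it.

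The proof proceeds as follows. We replace $\Lambda$ by an oracle statistic that treats the baseline risk as known, and we replace the conditioned counts by independent ones. The windows at one centre then form a random walk. Each dyadic range of sizes $k\gg t$ gives this walk the same chance of crossing level $t$.

Windows of size $k$ at neighbouring centres differ in a fraction of about $k^{-1/d}$ of their points. They rarely exceed $t$ together when this fraction is much larger than $1/t$, that is, when $k\ll t^d$. In that range Stein's method gives a Poisson number of exceedances. For $k\gg t^d$ many centres give nearly the same window, and a packing argument shows that their total contribution is negligible.

## 3. Applications

Assumptions 1 and 2 are in force throughout this section.

### 3.1. Gumbel p-values

Draw $R_n$ independent replicates of $T_n$ from $\mathbb P$, with sample mean $\bar T$ and sample standard deviation $\hat s$. With $\gamma_E$ denoting Euler's constant, the Gumbel law fitted by moments has tail

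$$\hat P(t)=1-\exp\big(-e^{-(t-\hat\tau)/\hat\beta}\big),\qquad \hat\beta=\hat s\sqrt6/\pi,\qquad \hat\tau=\bar T-\gamma_E\hat\beta .$$

**Corollary 3.1.** *If $R_n\to\infty$, then $\hat\beta\to1$, $\hat\tau-\tau_n\to0$ and $\sup_t|\hat P(t)-\mathbb P(T_n>t)|\to0$ in probability. For each $\alpha\in(0,1)$, the test that rejects when $\hat P(T_n)\le\alpha$ has asymptotic size $\alpha$.*

### 3.2. The most likely cluster

Let $K_n$ be the number of locations in the most likely cluster, with ties broken arbitrarily.

**Theorem 3.1.** *For all $u\in(1,d)$ and $x\in\mathbb R$, in probability,*

$$\mathbb P\left(\frac{\log K_n}{\log\log n}\le u,\ T_n-\tau_n\le x\right)\to\frac{u-1}{d-1}\,\exp(-e^{-x}).$$

So the size of a false cluster is polylogarithmic, and its exponent is asymptotically independent of its significance.

### 3.3. The maximal window size

Users often lower the cap on the window size. The next result gives the effect on the critical values.

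**Corollary 3.2.** *Restrict the scan further to windows with at most $k_n$ locations, where $\log k_n/\log\log n\to u\in(1,\infty]$. Then the Gumbel limit in distribution holds with $d$ replaced by $\min(u,d)$ in (1.3).*

## Appendix A. Proofs of main results

Put

$$L=\log n,\qquad \gamma=\frac1{4d+4},\qquad q(t)=\frac{\sqrt t\,e^{-t}}{2\sqrt\pi},$$

so that $\lambda_n(t)=(d-1)nq(t)\log L$. We may assume $B\ge10$. Unless stated otherwise, thresholds $t$ lie in $[L/3,BL]$, and estimates hold for large $n$, uniformly in the thresholds and centres. The positive constants $c,C$ depend only on $d,f,A,B$ and on any indicated subscript.

The randomness of the locations enters only through Lemmas B.3 and B.4 below, apart from the almost sure absence of tied distances. For rational values of their parameters, these lemmas state that countably many sequences tend to zero in probability. Every subsequence has a further subsequence along which they all tend to zero almost surely. We may therefore treat the locations, the populations and $N$ as deterministic, with these limits holding in the ordinary sense.

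For $\mathcal I\subset[0,\infty)$, let $T(\mathcal I)$ be the maximum of $\Lambda(Z)$ over the scanned windows with $\log|Z|/\log L\in\mathcal I$.

**Theorem A.1.** *Fix disjoint compact intervals $\mathcal I_1,\dots,\mathcal I_r\subset(1,d)$ of positive length. For $t_1,\dots,t_r\in[L/2,BL]$ put $\mu=n\log L\sum_l|\mathcal I_l|\,q(t_l)$. There is $\delta>0$ such that*

$$(1-e^{-L^\delta})\big(1-e^{-(1-o(1))\mu}\big)\le\mathbb P\big(T(\mathcal I_l)>t_l\text{ for some }l\big)\le1-e^{-\mu}+o(\mu).$$

**Theorem A.2.** *Fix $\epsilon\in(0,1/4)$ and $u\in[1,d]$. In (i) and (ii) let $t\in[L/2,BL]$.*

*(i) $\mathbb P\big(T([0,1+\epsilon]\cup[u-\epsilon,u+\epsilon])>t\big)\le C\epsilon\lambda_n(t)$.*

*(ii) $\mathbb P\big(T([d+\epsilon,\infty))>t\big)=o(nq(t))$.*

*(iii) For all $t\ge10L$, $\mathbb P(T_n>t)\le Ce^{-t/4}$.*

Both theorems are proved in Appendix B.

### A.1. Proof of Theorem 2.1

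*Part (i).* Write $\lambda=\lambda_n(t)$. Apply Theorem A.1 to $[1+\epsilon,d-\epsilon]$ and Theorem A.2 with $u=d$. Since $1-e^{-a\lambda}\ge a(1-e^{-\lambda})$ for $a\in[0,1]$, we get

$$(1-2\epsilon-o(1))(1-e^{-\lambda})\le\mathbb P(T_n>t)\le1-e^{-\lambda}+C\epsilon\lambda .$$

If $\lambda\le\epsilon^{-1/2}$, the inequality $\lambda\le(1+\lambda)(1-e^{-\lambda})$ bounds the right side by $(1+C\sqrt\epsilon)(1-e^{-\lambda})$. If $\lambda>\epsilon^{-1/2}$, the ratio in (i) is at most $(1-e^{-1/\sqrt\epsilon})^{-1}$. Let $n\to\infty$ and then $\epsilon\to0$.

*Part (ii).* By (2.1), $\lambda_n(\tau_n+x)\to e^{-x}$. This gives convergence of the distribution functions, and it is uniform because the limit is continuous.

For the moments we bound both tails. Part (i) and Theorem A.2(iii) give $\mathbb P(T_n>\tau_n+x)\le Ce^{-x/4}$ for $x\ge0$. The lower bound in Theorem A.1 gives

$$\mathbb P(T_n\le t)\le e^{-L^\delta}+e^{-c\lambda_n(t)},\qquad L/2\le t\le\tau_n .$$

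For smaller $t$ use monotonicity and $\lambda_n(L/2)\ge c\sqrt n$. Since $T_n\ge0$ and $\tau_n\le2L$, it follows that

$$\mathbb P(T_n\le\tau_n-x)\le2e^{-(x/2)^\delta}+\exp(-ce^x)\qquad\text{for all }x\ge0 .$$

Hence every power of $T_n-\tau_n$ is uniformly integrable. ∎

### A.2. Proofs from Section 3

*Proof of Corollary 3.1.* By Theorem 2.1(ii), $T_n-\tau_n$ has bounded fourth moment, and its mean and variance tend to $\gamma_E$ and $\pi^2/6$. Chebyshev's inequality gives $\bar T-\tau_n\to\gamma_E$ and $\hat s^2\to\pi^2/6$. The claims now follow from Theorem 2.1(ii) and Slutsky's lemma. ∎

*Proof of Theorem 3.1.* Let $a=(u-1)/(d-1)$. Apply Theorem A.1 to $[1+\epsilon,u-\epsilon]$ and $[u+\epsilon,d-\epsilon]$, and Theorem A.2 to the remaining sizes. Letting $\epsilon\to0$ gives

$$\mathbb P\big(T([0,u])\le\tau_n+x,\ T((u,\infty))\le\tau_n+y\big)\to\exp\big(-ae^{-x}-(1-a)e^{-y}\big).\tag{A.1}$$

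The two limiting variables are independent and continuous, so they do not tie. The probability that the first is the larger one and is at most $x$ equals

$$\int_{-\infty}^xae^{-z}\exp(-e^{-z})\,dz=a\exp(-e^{-x}).\qquad∎$$

*Proof of Corollary 3.2.* For $1<u'<\min(u,d)$, the restricted statistic is eventually at least $T([0,u'])$. It is at most $T_n$, and if $u<u''<d$ it is eventually at most $T([0,u''])$. Apply (A.1) and let $u',u''$ tend to $\min(u,d)$. ∎

## Appendix B. Proofs of Theorems A.1 and A.2

Let $\mathbb Q$ be the law under which the $Y_i$ are independent, with distribution $\mathrm{Binomial}(w_i,p)$ or $\mathrm{Poisson}(m_i)$ according to the model. Then $\mathbb P=\mathbb Q(\,\cdot\mid Y_{[n]}=N)$. Put $S_Z=Y_Z-m_Z$ and $\sigma^2=1-p$. We have $\log\mathbb E_{\mathbb Q}e^{\theta S_Z}=m_Z\psi(\theta)$, where

$$\psi(\theta)=p^{-1}\log(1-p+pe^\theta)-\theta\qquad\text{or}\qquad\psi(\theta)=e^\theta-1-\theta .$$

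In both models $\psi(0)=\psi'(0)=0$ and $\psi''(\theta)=\sigma^2e^\theta/(1-p+pe^\theta)^2$. Therefore

$$\sigma^2e^{-|\theta|}\le\psi''(\theta)\le\sigma^2e^{|\theta|}.\tag{B.1}$$

The function $s\mapsto I(1+s)$ is the Legendre transform of $\psi$, and $\log x\le x-1$ gives $I(1+s)\le s^2/\sigma^2$.

Define the oracle statistic

$$\Lambda^*(Z)=m_ZI(Y_Z/m_Z)\mathbf 1(S_Z>0)=\sup_{\theta\ge0}\{\theta S_Z-m_Z\psi(\theta)\}\le\Lambda(Z).$$

Then

$$\Lambda^*(Z)>t\iff S_Z>s_Z:=\inf_{\theta>0}\frac{t+m_Z\psi(\theta)}\theta,\qquad s_Z\le C\sqrt{t(t+|Z|)}.\tag{B.2}$$

The bound follows by taking $\theta^2=t/(t+|Z|)$. Note that $s_Z$ increases with $m_Z$.

By (B.1) there is a constant $C_0$ with the following property. If $|Z|\ge C_0t$, the infimum is attained at the root $\theta_Z\le1/4$ of $m_Z\int_0^\theta x\psi''(x)\,dx=t$, and

$$s_Z=m_Z\psi'(\theta_Z),\qquad \sigma^2m_Z\theta_Z^2=2t\,e^{O(\theta_Z)},\qquad\theta_Z\asymp\sqrt{t/|Z|}.\tag{B.3}$$

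For such $Z$, the event $\Lambda^*(Z)>t$ is the same as $\ell_Z:=\theta_ZS_Z-m_Z\psi(\theta_Z)>t$.

Suppose $|Z|\le n^{1-\gamma}$, $Y_{[n]}=N$ and $0<S_Z\le s_Z$. Then the second term in (1.2) is at most $S_Z^2/(\sigma^2m_{Z^c})\le Ct(t+|Z|)/n<n^{-\gamma/2}$. Thus, under $\mathbb P$,

$$|Z|\le n^{1-\gamma},\ \ \Lambda(Z)>t\quad\Longrightarrow\quad\Lambda^*(Z)>t':=t-n^{-\gamma/2}.\tag{B.4}$$

Clearly $q(t')\sim q(t)$.

### B.1. Proof of Theorem A.1

We use three lemmas, proved in Appendix C. The first removes the conditioning.

**Lemma B.1.** *(a) Every event satisfies $\mathbb P(E)\le C\sqrt n\,\mathbb Q(E)$.*

*(b) If $E$ depends only on the counts in a set $U$ with $m_U\le N/2$, then $\mathbb P(E)\le C\,\mathbb Q(E)$.*

*(c) If $E$ is a union of events $\{Y_Z\ge y_Z\}$ with integers $y_Z\le y=o(\sqrt n)$, then $\mathbb Q(E)=\mathbb P(E)\big(1+O(y/\sqrt n)\big)$.*

The second treats one centre. Let $E_i(a,b;t)$ be the event that $\Lambda^*(Z_{i,k})>t$ for some $k\in[a,b]$.

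**Lemma B.2.** *(a) $\mathbb Q(E_i(1,C_0t;t))\le Cq(t)\sqrt{\log L}$.*

*(b) If $C_0t\le a\le b\le n$, then $\mathbb Q(E_i(a,b;t))\le Cq(t)\,(1+\log(b/a))$.*

*(c) For fixed $1<u<v$, $\mathbb Q(E_i(L^u,L^v;t))\sim(v-u)\,q(t)\log L$.*

The third separates the windows of different centres.

**Lemma B.3.** *Fix $\epsilon\in(0,1/4)$. Call $i$ separated if*

$$|Z_{i,k}\triangle Z_{j,k'}|\ge kL^{-1+\epsilon/(2d)}\quad\text{for all }j\ne i,\ k\in[L^{1+\epsilon},L^{d-\epsilon}],\ k'\in[n].$$

*The fraction of centres that are not separated tends to zero in probability.*

Write $\mathcal I_l=[u_l,v_l]$, and choose a rational $\epsilon\in(0,1/4)$ with all $\mathcal I_l\subset[1+\epsilon,d-\epsilon]$. For $\alpha=(i,l)$ with $i$ separated, put $E_\alpha=E_i(L^{u_l},L^{v_l};t_l)$. Lemmas B.2(c) and B.3 give

$$\mu':=\sum_\alpha\mathbb Q(E_\alpha)\sim\mu .$$

Call $(i,l)$ and $(j,l')$ neighbours if $Z_{i,\lfloor L^d\rfloor}$ and $Z_{j,\lfloor L^d\rfloor}$ intersect. Under $\mathbb Q$, each $E_\alpha$ is independent of the family of its non-neighbours. By Lemma C.1(b) it has at most $CrL^{2d}$ neighbours. We bound the error terms $\beta_1,\beta_2$ of Lemma C.1(a). Since $\mathbb Q(E_\alpha)\le n^{-1/4}$,

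$$\beta_1\le CrL^{2d}n^{-1/4}\mu'.$$

For $\beta_2$, let $Z$ and $Z'$ be windows appearing in $E_{(i,l)}$ and $E_{(j,l')}$, where $(i,l)\ne(j,l')$. Then

$$|Z\triangle Z'|\ge\max(|Z|,|Z'|)\,L^{-1+\epsilon/(2d)}.$$

For $i\ne j$ this holds because both centres are separated. For $i=j$ it holds because the intervals are disjoint. Define the vectors $x=\theta_Z\mathbf 1_Z$ and $x'=\theta_{Z'}\mathbf 1_{Z'}$, each with its own threshold. By (B.3),

$$\|x-x'\|_2^2\ge\theta_Z^2|Z\setminus Z'|+\theta_{Z'}^2|Z'\setminus Z|\ge cL^{\epsilon/(2d)}.$$

Markov's inequality applied to $e^{(\ell_Z+\ell_{Z'})/2}$, and the strong convexity of $\psi$ on $[0,1]$, give

$$\begin{aligned}\mathbb Q(\ell_Z>t_l,\ \ell_{Z'}>t_{l'})&\le e^{-(t_l+t_{l'})/2}\exp\sum_hm_h\Big[\psi\Big(\frac{x_h+x_h'}2\Big)-\frac{\psi(x_h)+\psi(x_h')}2\Big]\\&\le e^{-(t_l+t_{l'})/2}\exp\big(-cL^{\epsilon/(2d)}\big).\end{aligned}$$

Each pair of events involves at most $L^{2d}$ pairs of windows, and $\mu'\ge n\max_le^{-t_l}$. Hence

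$$\beta_2\le Cr^2L^{4d}\exp\big(-cL^{\epsilon/(2d)}\big)\mu'.$$

Apply Lemma C.1(a), and then Lemma B.1(c) with $y=CL^d$, which (B.2) permits. With $\delta=\epsilon/(4d)$ we obtain

$$\Big|\mathbb P\Big(\bigcup_\alpha E_\alpha\Big)-(1-e^{-\mu'})\Big|\le e^{-L^\delta}(1-e^{-\mu'}).\tag{B.5}$$

Since $\Lambda\ge\Lambda^*$, this proves the lower bound.

For the upper bound, use (B.4) and apply (B.5) at the thresholds $t_l'$. The $o(n)$ centres that are not separated add $o(\mu)$, by Lemmas B.1(b) and B.2(c). ∎

### B.2. Proof of Theorem A.2

*Part (i).* Use (B.4), a union bound over centres, and Lemmas B.1(b) and B.2(a),(b). The probability is at most $Cnq(t)(\sqrt{\log L}+\epsilon\log L)$, which is at most $C\epsilon\lambda_n(t)$ for large $n$.

*Part (ii), windows with at most $n^{1-\gamma}$ locations.* We need two more lemmas. Fix a rational $\eta\in(0,\gamma/4)$, and let $\mathcal K$ be the set of powers of two in $[L^2,2n^{1-\gamma}]$.

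**Lemma B.4.** *There are sets $\mathcal B_k\subset[n]$, $k\in\mathcal K$, with $n^{-1}\sum_k|\mathcal B_k|\to0$ in probability, such that the following holds. The set $[n]\setminus\mathcal B_k$ splits into at most $Cnk^{\eta-1}$ groups $\Gamma$, each with $|\Gamma|\le Ck$ and $|\bigcup_{i\in\Gamma}Z_{i,k}|\le k^{1+2\eta}$.*

**Lemma B.5.** *Let $k\in\mathcal K$. Let $\mathcal F$ be a family of at most $k^3$ windows with sizes in $[k/2,k]$, whose union has at most $k^{1+2\eta}$ elements. Then*

$$\mathbb Q\Big(\max_{Z\in\mathcal F}\Lambda^*(Z)>t\Big)\le C_\eta\,k^{(2d+3)\eta}L^{d+\eta}q(t).$$

By (B.4) it suffices to bound the probability that $\Lambda^*(Z)>t'$ for a window with size in $[k/2,k]$, where $k\in\mathcal K$ and $k\ge L^{d+\epsilon}$. By Lemmas B.1(b) and B.2(b), the centres in the sets $\mathcal B_k$ contribute at most $Cq(t)\sum_k|\mathcal B_k|=o(nq(t))$.

Lemma B.5 applies to the windows of each group. So does Lemma B.1(b), because $k^{1+2\eta}=o(n)$. The groups therefore contribute at most

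$$C_\eta\,nq(t)L^{d+\eta}\sum_{k\in\mathcal K,\ k\ge L^{d+\epsilon}}k^{-1+(2d+4)\eta}.$$

This is $o(nq(t))$ once $\eta$ is so small that $(d+\epsilon)(1-(2d+4)\eta)>d+\eta$.

*Part (ii), larger windows.* Let $|Z|>n^{1-\gamma}$ and $m_Z\le N/2$. Put

$$v_Z=\sigma^2m_Z(1-m_Z/N)\asymp|Z|,\qquad a^Z=\frac{\mathbf 1_Z-m_Z/N}{\sqrt{v_Z}},\qquad V_Z=\sum_ja^Z_j(Y_j-m_j).$$

When $Y_{[n]}=N$ we have $V_Z=S_Z/\sqrt{v_Z}$, and $\Lambda(Z)$ is a nondecreasing function of $V_Z$. Since $I(1+s)=s^2/(2\sigma^2)+O(|s|^3)$ near zero, its value at $V_Z=\sqrt{2(t-1)}$ is $t-1+o(1)$. So $\Lambda(Z)>t$ implies $V_Z>\sqrt{2(t-1)}$.

By Lemma C.1(c), these windows have a subfamily of size at most $C(n^\gamma L^4)^{d+1}=Cn^{1/4}L^{4d+4}$ such that every $Z$ satisfies $|Z\triangle Z_0|\le n^{1-\gamma}L^{-4}$ for some member $Z_0$.

Use the norm $\|a\|^2=\sigma^2\sum_jm_ja_j^2$. The unit vector $a^Z$ is the normalized projection of $\mathbf 1_Z$ orthogonally to the constants. Hence

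$$\|a^Z-a^{Z_0}\|\le2\|\mathbf 1_Z-\mathbf 1_{Z_0}\|/\sqrt{v_Z}\le CL^{-2}.$$

Also $\|a^Z\|_\infty\le Cn^{-(1-\gamma)/2}$. Let $x=\sqrt{2(t-1)}-L^{-1/2}$. Chernoff's bound with exponents $L^2$ and $x$, together with (B.1), gives

$$\mathbb Q(V_Z-V_{Z_0}>L^{-1/2})\le Ce^{-L^{3/2}},\qquad\mathbb Q(V_{Z_0}>x)\le Ce^{-x^2/2}\le Ce^{-t}.$$

By Lemma B.1(a), these windows contribute at most

$$C\sqrt n\,\big(n^{1/4}L^{4d+4}e^{-t}+n^2e^{-L^{3/2}}\big)=o(nq(t)).$$

*Part (iii).* If $\Lambda(Z)>t$, one of the two terms in (1.2) exceeds $t/2$. By Chernoff's bound, each does so with $\mathbb Q$-probability at most $2e^{-t/2}$. Lemma B.1(a) gives $\mathbb P(T_n>t)\le Cn^{5/2}e^{-t/2}\le Ce^{-t/4}$. ∎

## Appendix C. Proofs of lemmas

### C.1. Proof of Lemma B.1

Under $\mathbb Q$ the total $Y_{[n]}$ has mean $N\asymp n$ and variance $\sigma^2N$. Lemma C.1(d) gives $\mathbb Q(Y_{[n]}=N)\ge c/\sqrt n$, which proves (a).

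In (b), the law of the counts in $U$ under $\mathbb P$ has a density with respect to their law under $\mathbb Q$. This density is at most $\max_j\mathbb Q(Y_{U^c}=j)/\mathbb Q(Y_{[n]}=N)\le C$.

For (c), let $g(j)=\mathbb Q(E\mid Y_{[n]}=j)$. In both models, deleting a uniformly chosen case from a configuration with $j$ cases produces a configuration with the conditional law for $j-1$ cases. As $E$ is increasing, $g$ is nondecreasing.

When $E$ occurs, some set of at most $y$ cases certifies it, and $E$ survives any deletion that spares them. Hence

$$g(N)\Big(1-\frac{y(N-j)}N\Big)\le g(j)\le g(N)\qquad(j\le N),$$

$$g(N)\le g(j)\le g(N)(1-y/N)^{-(j-N)}\le g(N)e^{2y(j-N)/N}\qquad(j\ge N).$$

Now average over $j=Y_{[n]}$. By (B.1), $\mathbb E_{\mathbb Q}\exp(|Y_{[n]}-N|/\sqrt N)\le C$. By convexity, $\mathbb E_{\mathbb Q}\exp(x|Y_{[n]}-N|/\sqrt N)\le1+Cx$ for $x\in[0,1]$. Taking $x=2y/\sqrt N$ proves (c). ∎

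### C.2. Proof of Lemma B.2

*Part (a).* Fix $Z=Z_{i,k}$ with $k\le C_0t$, and write $m=m_Z$. Let $y$ be the least possible value of $Y_Z$ for which $\Lambda^*(Z)>t$. If there is none, $Z$ contributes nothing.

From $I(1+s)\le s^2/\sigma^2$ we get $y-m>\sigma\sqrt{tm}\ge\max(1,cm)$. From (B.2) we get $y\le Ct$. Also $t<mI(y/m)\le y\log(y/m)$, so $y\ge ct/\log t$.

For $j\ge y$ we have $\mathbb Q(Y_Z=j+1)\le(m/j)\,\mathbb Q(Y_Z=j)$, with $m/j\le1/(1+c)$. Therefore

$$\mathbb Q(\Lambda^*(Z)>t)\le C\,\mathbb Q(Y_Z=y)=Ce^{-mI(y/m)}\pi_y\le Ce^{-t}\pi_y .$$

Here $\pi_y$ is the mass at $y$ of $\mathrm{Poisson}(y)$ or of $\mathrm{Binomial}(w,y/w)$, and $w$ is the population of $Z$.

In the Poisson model, and in the Bernoulli model with $w\ge2y$, Lemma C.1(d) gives $\pi_y\le C/\sqrt y\le C\sqrt{\log t/t}$. Summed over $k\le C_0t$, this is at most $C\sqrt{t\log t}$.

In the remaining case $w<2y\le Ct$, and $\pi_y\le C/\sqrt r$ with $r=w-y+1$. Put $w_*=t/\log(1/p)$. The largest value of $\Lambda^*(Z)$ is $w\log(1/p)$, so $w>w_*$. By the minimality of $y$,

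$$t\ge mI\Big(\frac{w-r}m\Big)\ge(w-r)\log(1/p)-r(1+\log w).$$

Since $\log(1/p)\ge1/A$, this gives $w-w_*\le Cr\log t$. Different $k$ give different integers $w$. So the sum of $r^{-1/2}$ over these $k$ is at most

$$1+C\sum_{1\le j\le Ct}\sqrt{\log t/j}\le C\sqrt{t\log t}.$$

This proves (a).

*Part (b) and the upper bound in (c).* We may take $a,b$ to be integers. Write $S_k,s_k,\theta_k,m_{(k)}$ for the quantities attached to $Z_{i,k}$. Let $\Theta=[\theta_b/2,2\theta_a]$. By (B.3),

$$\int_\Theta\frac{d\theta}\theta=\tfrac12\log(b/a)+O(1).$$

Define

$$M_k=\int_\Theta e^{\theta S_k-m_{(k)}\psi(\theta)}\frac{d\theta}\theta,\qquad\nu=\inf\{k\ge a:S_k>s_k\},$$

so that $E_i(a,b;t)=\{\nu\le b\}$. Let $\mathbb Q_\theta$ be the law with every count exponentially tilted by $\theta$. If $F\subset\{\nu\le b\}$ is determined by the counts up to the stopping time $\nu$, then

$$\mathbb E_{\mathbb Q}[M_\nu\mathbf 1_F]=\int_\Theta\mathbb Q_\theta(F)\frac{d\theta}\theta.\tag{C.1}$$

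For $a\le k\le b$, let $\bar M_k$ be the value of $M_k$ at $S_k=s_k$. Its exponent has maximum $t$ at $\theta_k$. By Taylor's formula, (B.1) and (B.3), the exponent at $\theta=x\theta_k\in\Theta$ equals $t-t(x-1)^2e^{O(\theta_a)}$. The range of $x$ contains $[1/2,2]$, and the rest of the range contributes $O(Le^{t-ct})$. Hence

$$\bar M_k=e^t\sqrt{\pi/t}\;e^{O(\theta_a)+o(1)}=\frac{e^{O(\theta_a)+o(1)}}{2q(t)}.\tag{C.2}$$

On $\{\nu\le b\}$ we have $M_\nu\ge\bar M_\nu$, so (C.1) gives

$$\mathbb Q(\nu\le b)\le e^{O(\theta_a)+o(1)}q(t)\big(\log(b/a)+O(1)\big).$$

This proves (b). It also proves the upper bound in (c), where $\theta_a\le CL^{-(u-1)/2}$.

*The lower bound in (c).* Take

$$F=\{a<\nu\le b,\ S_\nu-S_{\nu-1}\le(\log L)^2\}.$$

On $F$ we have $S_\nu\le s_\nu+(\log L)^2$, because $s_k$ increases. So (C.2) gives $M_\nu\le(1+o(1))/(2q(t))$ on $F$.

Let $\theta\in[2\theta_b,\theta_a/2]$. Under $\mathbb Q_\theta$, the sum $S_k$ has mean $(1+o(1))s_k\theta/\theta_k$ and variance at most $Cs_k^2/t$. Chebyshev's inequality gives

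$$\mathbb Q_\theta(S_a>s_a)+\mathbb Q_\theta(S_b\le s_b)\le C/t .$$

Moreover $\mathbb E_{\mathbb Q_\theta}e^{Y_j}\le C$. So some count in $Z_{i,b}$ exceeds $(\log L)^2$ with probability at most $CL^ve^{-(\log L)^2}\to0$.

Thus $\mathbb Q_\theta(F)\to1$ uniformly on this interval, whose measure under $d\theta/\theta$ is $\frac12\log(b/a)-O(1)$. Now (C.1) gives $\mathbb Q(F)\ge(1-o(1))q(t)\log(b/a)$. ∎

### C.3. Proof of Lemma B.3

By exchangeability and Markov's inequality, it suffices to show that centre $1$ is separated with probability tending to one. By dominated convergence we may condition on $X_1=x$, where $f$ is continuous and positive at $x$.

Map each location $X$ to $(nf(x))^{1/d}(X-x)$. For large $n$, the number of other points in a Borel set $D\subset\{\|z\|\le L\}$ is binomial, with mean between $\mathrm{vol}(D)/2$ and $2\,\mathrm{vol}(D)$.

Put $h=L^{-\epsilon/(3d)}$. Cover the unit sphere by finitely many caps of diameter $1/4$. A *cell* is a set

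$$\{\rho\omega:\ \omega\text{ in a given cap},\ jh/8<\rho<(j+1)h/8\},$$

where $j$ is an integer with $L^{1/d}\le jh/8\le L-1$. There are at most $CL^2$ cells. Each has volume at least $c(jh)^{d-1}h\ge L^{1/3}$, because $d\ge2$.

By Markov's and Chernoff's inequalities, the following hold with probability tending to one:

1. No other point lies within distance $h$ of the origin.
2. For every $k\in[L^{1+\epsilon},L^{d-\epsilon}]$, the radius of $Z_{1,k}$ lies in $[ck^{1/d},Ck^{1/d}]$.
3. Every cell $D$ contains at least $\mathrm{vol}(D)/4$ points.

Assume these, fix such a $k$, and let $r\in[L^{1/d}+1,L-2]$ be the radius of $Z_{1,k}$. Let $y$ be any other point, so that $\|y\|\ge h$. Choose a cell $D_+$ with radii in $(r,r+h/4)$ whose cap contains $y/\|y\|$. Choose a cell $D_-$ with radii in $(r-h/4,r)$ whose cap contains $-y/\|y\|$. For $z\in D_+$ and $z'\in D_-$,

$$\|z-y\|^2-\|z'-y\|^2=\|z\|^2-\|z'\|^2-2\langle z-z',y\rangle\le rh-\tfrac32rh<0 .$$

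Hence every ball centred at $y$ either misses $D_-$ or contains $D_+$. The window $Z_{1,k}$ contains every point of $D_-$ and no point of $D_+$. So it differs from every window centred at $y$ in at least

$$cr^{d-1}h\ge ck\cdot k^{-1/d}h\ge ckL^{-1+2\epsilon/(3d)}$$

points. This exceeds $kL^{-1+\epsilon/(2d)}$ for large $n$. ∎

### C.4. Proof of Lemma B.4

Fix $k\in\mathcal K$. Put $H=k^\eta$ and $r_0=(k/n)^{1/d}$, and let $\rho_i$ be the radius of $Z_{i,k}$. We use the following observation twice: a set that contains $X_i$ and has diameter less than $\rho_i$ contains fewer than $k$ locations.

We place three kinds of centres in $\mathcal B_k$.

*Centres with $\rho_i<2^{-H}r_0$.* Since $f$ is bounded, the expected number of other locations within this distance of $X_i$ is at most $Ck2^{-H}$. By Markov's inequality, the expected number of such centres is at most $Cn2^{-H}$.

*Centres with $\rho_i>2^Hr_0$.* By Assumption 1, the expected number of locations with $\|X_i\|>2^{H/2}$ is at most $Cn/H$. The ball of radius $2^{H/2}$ is covered by $C(1+2^{-H}n/k)$ sets of diameter $2^Hr_0$. By the observation, it holds at most $C(k+2^{-H}n)\le Cn/H$ such centres.

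*Centres in crowded cubes.* Every other centre has $\rho_i\in(2^{j-1},2^j]$ for one of at most $2H+2$ integers $j$. For each such $j$, tile $\mathbb R^d$ by half-open cubes $Q$ of side $2^j$. Let $\Gamma_Q$ be the set of remaining centres in $Q$ with this value of $j$. Let $U_Q$ index the locations in the $3^d$ cubes equal or adjacent to $Q$. Then $Z_{i,k}\subset U_Q$ for $i\in\Gamma_Q$.

Splitting $Q$ into boundedly many pieces of diameter at most $2^{j-1}$ shows that $|\Gamma_Q|\le Ck$. Also

$$\sum_j\sum_Q|U_Q|\le3^d(2H+2)n .$$

A nonempty group has $|U_Q|\ge k$, so there are at most $CnH/k$ nonempty groups. At most $Cn/(kH)$ of them have $|U_Q|>kH^2$. We place their centres, at most $Cn/H$ in all, in $\mathcal B_k$.

The other groups have the required properties. The expected size of $\mathcal B_k$ is at most $Cnk^{-\eta}$, and $\sum_{k\in\mathcal K}k^{-\eta}\to0$. ∎

### C.5. Proof of Lemma B.5

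Let $\Delta=k/(t\log^2k)$, which is at least $1$ because $k\ge L^2$. By Lemma C.1(c), $\mathcal F$ is covered by at most

$$C(k^{2\eta}t\log^2k)^{d+1}\le C_\eta k^{(2d+3)\eta}L^{d+1}$$

families of the form $\mathcal F_0=\{Z\in\mathcal F:|Z\triangle Z_0|\le\Delta\}$, with $Z_0\in\mathcal F$. It suffices to prove, for each of them,

$$\mathbb Q\Big(\max_{Z\in\mathcal F_0}\Lambda^*(Z)>t\Big)\le C_\eta\,t^{-(1-\eta)/2}e^{-t}.\tag{C.3}$$

Put

$$\theta=\theta_{Z_0}\asymp\sqrt{t/k},\qquad D=t-\ell_{Z_0}=\theta(s_{Z_0}-S_{Z_0}),\qquad R=\max_{Z\in\mathcal F_0}\theta(S_Z-S_{Z_0})\ge0 .$$

Evaluating the infimum that defines $s_{Z_0}$ at $\theta_Z$ gives $s_{Z_0}\le s_Z+C\Delta\theta$ for $Z\in\mathcal F_0$. So the event in (C.3) implies $D\le R+C$. In that case $e^D\le Ce^{-|D|}e^{2R}$.

Let $\tilde{\mathbb E}$ be expectation under the law with density $e^{\ell_{Z_0}}$ with respect to $\mathbb Q$. By Hölder's inequality,

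$$\mathbb Q(D\le R+C)=e^{-t}\,\tilde{\mathbb E}\big[e^D\mathbf 1(D\le R+C)\big]\le Ce^{-t}\big(\tilde{\mathbb E}e^{-|D|}\big)^{1-\eta}\big(\tilde{\mathbb E}e^{2R/\eta}\big)^\eta.\tag{C.4}$$

Under the tilted law, $Y_{Z_0}$ is binomial or Poisson with variance of order $k$. Its atoms are at most $C/\sqrt k$, and $D$ takes values on a lattice of span $\theta$. Therefore

$$\tilde{\mathbb E}e^{-|D|}\le\frac C{\theta\sqrt k}\le\frac C{\sqrt t}.$$

For the last factor in (C.4), put $\kappa=(2/\eta)\log k$. Then $\kappa\theta\to0$, since $k\ge L^2$. For $Z\in\mathcal F_0$, (B.1) gives

$$\log\tilde{\mathbb E}e^{\kappa\theta(S_Z-S_{Z_0})}=m_{Z\setminus Z_0}\psi(\kappa\theta)+m_{Z_0\setminus Z}\big[\psi(\theta-\kappa\theta)-\psi(\theta)\big]\le C\Delta\kappa^2\theta^2\le C_\eta .$$

Summing over $Z$ gives $\tilde{\mathbb E}e^{\kappa R}\le C_\eta k^3$. By Jensen's inequality, $\tilde{\mathbb E}e^{2R/\eta}\le(C_\eta k^3)^{1/\log k}\le C_\eta$. Substituting both bounds in (C.4) proves (C.3). ∎

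### C.6. Auxiliary results

**Lemma C.1.** *(a) (Arratia, Goldstein and Gordon [3, Theorem 1].) Let $(E_\alpha)$ be finitely many events with $\mu'=\sum_\alpha\mathbb Q(E_\alpha)>0$. Suppose that each $E_\alpha$ is independent of $(E_{\alpha'})_{\alpha'\notin\mathcal N_\alpha}$, where $\alpha\in\mathcal N_\alpha$. Put*

$$\beta_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\mathbb Q(E_\alpha)\mathbb Q(E_{\alpha'}),\qquad\beta_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\mathbb Q(E_\alpha\cap E_{\alpha'}).$$

*Then $|\mathbb Q(\bigcup_\alpha E_\alpha)-(1-e^{-\mu'})|\le(\beta_1+\beta_2)(1-e^{-\mu'})/\mu'$.*

*(b) (Stone's cone lemma [22].) If the interpoint distances are distinct, each index lies in at most $C_dk$ of the windows $Z_{1,k},\dots,Z_{n,k}$.*

*(c) (Haussler [7], with the VC dimension $d+1$ of balls from [6].) Let $\mathcal F$ be a family of subsets cut out by balls from a set of $M$ points in $\mathbb R^d$, and let $1\le\Delta\le M$. There is a subfamily of size at most $C_d(M/\Delta)^{d+1}$ such that every $Z\in\mathcal F$ satisfies $|Z\triangle Z_0|\le\Delta$ for some member $Z_0$.*

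*(d) (Stirling's formula.) Every atom of a binomial or Poisson law with variance $v$ is at most $C/\sqrt{1+v}$. If the mean is an integer, the atom at the mean is at least $c/\sqrt{1+v}$.*
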